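# The equality case of the Sturmfels–Sullivant bound for secant varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Sullivant bounded the degree of the $r$-th secant variety of a toric variety from below by counting unions of disjoint simplices in a regular triangulation. They conjectured that equality forces the $r$-th secant to commute with passage to the initial ideal. For prime ideals with a squarefree initial ideal, we show that equality gives a combinatorial upper bound for the whole Hilbert function of the secant variety. This proves the conjecture under a recolouring condition. We then show that the unrestricted conjecture is false for every $r\ge2$. Finally, we classify the rational normal scrolls of all dimensions that admit a delightful term order.

## 1. Introduction

Let $\Bbbk$ be algebraically closed, let $I\subset S=\Bbbk[x_1,\dots,x_n]$ be a homogeneous prime ideal, and let $\prec$ be a term order. The secant ideal $I^{\{r\}}$ is the kernel of the map $S\to (S/I)^{\otimes r}$ that sends $x_i$ to the sum of its $r$ copies. It is prime.

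Let $\Delta$ be the simplicial complex with Stanley–Reisner ideal $I_\Delta=\sqrt{\operatorname{in}I}$. Let $\Delta^{\{r\}}$ be the complex of unions of $r$ faces of $\Delta$.

### Previous results

The basic theorem, due to Simis–Ulrich [SU] and Sturmfels–Sullivant [SS, Corollary 4.2 and Remark 2.9], is
$$\operatorname{in}(I^{\{r\}})\ \subseteq\ (\operatorname{in}I)^{\{r\}}\ \subseteq\ I_{\Delta^{\{r\}}}.\tag{1}$$
The second inclusion is an equality if $\operatorname{in}I$ is squarefree. The order is *$r$-delightful* if the first inclusion is an equality, and *delightful* if this holds for all $r\geq 2$.

For the toric ideal $I_{\mathcal A}$ of a configuration $\mathcal A$ of rank $d$, the complex $\Delta$ is a regular triangulation. It is *full* if every point is a vertex. A subset of $\mathcal A$ is *$r$-partitionable* if it is a disjoint union of $r$ maximal simplices. By [SS, Theorem 5.4], if such a set exists, then the secant variety $X_{\mathcal A}^{\{r\}}$ has dimension $rd-1$ and
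$$\deg X_{\mathcal A}^{\{r\}}\ \ge\ \#\{r\text{-partitionable sets}\}.\tag{2}$$

> **Conjecture** [SS, Conjecture 5.5]. If equality holds in (2), then $\Delta$ is $r$-delightful.

Postinghel [Po] sharpened the degree estimate for surfaces when $r=2,3$. For surfaces of sectional genus at most one, she classified the triangulations that are delightful in a numerical sense. Delightful orders are known for several determinantal families [SS, Su, Na, CDS]. To my knowledge the conjecture has remained open.

For a rational normal scroll $S(\lambda_1,\dots,\lambda_m)$, the results of [SS, 5.8–5.11] are as follows. A delightful order can exist only if $\max\lambda_i-\min\lambda_i\le3$. It does exist if this difference is at most $1$, or if $m=2$ and the difference is at most $3$. The converse of the necessary condition was left open there.

### New results

Call $\prec$ *$r$-sharp* if $S/I^{\{r\}}$ and $S/I_{\Delta^{\{r\}}}$ have the same dimension and degree. In the setting of (2), this means exactly that equality holds.

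A *colouring* of $U\in\Delta^{\{r\}}$ is an ordered partition of $U$ into $r$ faces of $\Delta$, some possibly empty. Two colourings are *equivalent* if they are joined by a sequence of colourings in which each step permutes the parts or moves one vertex to another part. Let $c(U)\geq 1$ be the number of equivalence classes that contain the restriction of a colouring of a facet $F\supseteq U$ of $\Delta^{\{r\}}$.

**Theorem 1.** *Suppose that $\prec$ is $r$-sharp for the homogeneous prime ideal $I$.*

*(a) The ideal $\operatorname{in}(I^{\{r\}})$ is generically reduced, and its radical is $I_{\Delta^{\{r\}}}$.*

*(b) If $\operatorname{in}I$ is squarefree, then for every $k\ge1$,*
$$\sum_{\emptyset\ne U\in\Delta^{\{r\}}}\binom{k-1}{|U|-1}\ \le\ \dim_\Bbbk (S/I^{\{r\}})_k\ \le\ \sum_{\emptyset\ne U\in\Delta^{\{r\}}}c(U)\binom{k-1}{|U|-1}.$$
*If moreover $c(U)=1$ for all $U$, then $\prec$ is $r$-delightful.*

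*(c) The order $\prec$ is $r$-delightful if $\operatorname{in}I$ is generated by squarefree quadrics and the edge graph of $\Delta$ is chordal. For $r=2$, "chordal" may be weakened to "without induced $4$-cycles".*

Part (a) is a quick consequence of the purity of initial complexes [KS], and the lower bound in (b) is (1). The new content is the upper bound. The next theorem shows that an additional hypothesis, such as the one on colourings, is needed.

**Theorem 2.** *For every $r\ge2$ there are a configuration $\mathcal A$ of rank $4r+2$ with $4r^2+2r+2$ points and a full regular triangulation $\Delta$ such that*
$$\deg X_{\mathcal A}^{\{r\}}=\#\{r\text{-partitionable sets}\}=3r^2+3r+1,$$
*but no term order inducing $\Delta$ is $r$-delightful. For $r=2$ the triangulation can be chosen unimodular.*

These secant varieties have codimension two, which is the least possible. Indeed, in codimension at most one the ideal $\operatorname{in}(I^{\{r\}})$ is principal, so Theorem 1(a) forces equality throughout (1).

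**Theorem 3.** *Let $\operatorname{char}\Bbbk=0$, let $\lambda_1,\dots,\lambda_m\ge1$, and put $\mu=\min\lambda_i$. The toric ideal of the scroll $S(\lambda_1,\dots,\lambda_m)$ has a delightful term order if and only if*
$$\sum_{i=1}^m\max(\lambda_i-\mu-1,\,0)\le 2.\tag{3}$$

Thus the necessary condition of [SS] is not sufficient, as $S(1,3,4)$ shows.

## 2. Proof of Theorem 1

Write $P=I^{\{r\}}$ and $\Gamma=\Delta^{\{r\}}$. The idea of studying a generically reduced limit by normalizing the total space appears in Knutson's work [Kn]. We combine it with the degeneration of $(S/I)^{\otimes r}$.

Fix $k\geq 1$. Choose $w\in\mathbb Z_{>0}^n$ that represents $\prec$ for both $I$ and $P$ and gives distinct weights to the monomials of degree $k$. For $Q\in\{I,P\}$ put
$$R_Q=\Bbbk[t,\,t^{w_1}x_1,\dots,t^{w_n}x_n]\subseteq (S/Q)[t].$$
This is the usual Gröbner degeneration [Ei, §15.8]. It is an affine domain, flat over $\Bbbk[t]$, with $R_Q[t^{-1}]=(S/Q)[t^{\pm1}]$ and $R_Q/(t)\cong S/\operatorname{in}Q$. Set $R=R_P$.

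### Part (a)

By the principal ideal theorem applied to $t\in R$, all minimal primes of $\operatorname{in}P$ have the same dimension. By (1) and sharpness, every top-dimensional minimal prime of $I_\Gamma$ is a minimal prime of $\operatorname{in}P$. Equality of degrees shows that there are no others and that each has multiplicity one. Hence $\sqrt{\operatorname{in}P}\supseteq I_\Gamma$, and (1) gives the reverse inclusion.

### Part (b)

By (a), the minimal primes of $tR$ are indexed by the facets $F$ of $\Gamma$. Denote them by $\mathfrak p_F$, so that $R/\mathfrak p_F=\Bbbk[x_i:i\in F]$. By generic reducedness, $R_{\mathfrak p_F}$ is a discrete valuation ring with uniformizer $t$. Let $\nu_F$ be its valuation, and define
$$V_e=\{f\in(S/P)_k:\ \nu_F(t^ef)\ge0\text{ for all }F\}\qquad(e\in\mathbb Z).$$
This increasing filtration is $0$ for $e\ll0$ and is $(S/P)_k$ for $e\gg0$. The linear map sending $f\in V_e$ to the residues of $t^ef$ at all the $\mathfrak p_F$ has kernel $V_{e-1}$. We bound the dimension of its image. Fix $f\in V_e$ and put $g=t^ef$.

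*Step 1: $g$ is integral over $R$.* Let $\mathfrak q$ be a height-one prime of the normalization $\overline R$. If $t\notin\mathfrak q$, then $g\in R[t^{-1}]\subseteq\overline R_{\mathfrak q}$. If $t\in\mathfrak q$, then $\mathfrak q\cap R$ has height one, because $R\subseteq\overline R$ is a finite extension of affine domains. So $\mathfrak q\cap R=\mathfrak p_F$ for some $F$, and again $g\in\overline R_{\mathfrak q}$. Thus $g\in\overline R$.

*Step 2: specializing $g$.* Let $T$ be the $r$-fold tensor power of $R_I$ over $\Bbbk[t]$. By flatness, $T$ is a subring of $T[t^{-1}]=(S/I)^{\otimes r}[t^{\pm1}]$, and it contains $R$. Since $\operatorname{in}I$ is squarefree,
$$T/(t)=(S/I_\Delta)^{\otimes r}$$
is reduced. Denote its variables by $y_{ji}$, where $1\le j\le r$. The map $R/(t)\to T/(t)$ sends $x_i$ to $\sum_jy_{ji}$.

Write $g=h/t^s$ with $h\in T$ and $s\ge0$ minimal. If $s>0$, an integral equation for $g$ shows that $h$ is nilpotent modulo $t$. Then $h\in tT$, contradicting minimality. So $g\in T$. Its image $\bar g\in T/(t)$ is symmetric in the $r$ factors, and it is homogeneous of degree $k$ and $w$-weight $e$.

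*Step 3: restricting to faces.* Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be any tuple of faces of $\Delta$. Setting $y_{ji}=0$ for $i\notin\sigma_j$ maps $T/(t)$ onto a polynomial ring. The image of $R$ in this ring is generated by the independent linear forms
$$z_i=\sum_{j:\,i\in\sigma_j}y_{ji},\qquad i\in\textstyle\bigcup_j\sigma_j.$$
Such a subring is integrally closed in the polynomial ring. By Step 1, the image $\bar g|_\sigma$ is therefore a polynomial in the $z_i$, of degree $k$ and weight $e$.

If no monomial of degree $k$ has weight $e$, then every $\bar g|_\sigma$ is zero. Otherwise let $x^u$ be the unique such monomial and let $U$ be its support. Then
$$\bar g|_\sigma=\begin{cases}a_\sigma z^u\ \text{ for some }a_\sigma\in\Bbbk&\text{if }U\subseteq\bigcup_j\sigma_j,\\ 0&\text{otherwise.}\end{cases}$$

If $\sigma$ covers $U$ and $\sigma_j\subseteq\sigma'_j$ for all $j$, then restriction gives $a_\sigma=a_{\sigma'}$. Two colourings of $U$ that differ by moving one vertex are both contained in their partwise union, which is a tuple of faces. Together with the symmetry of $\bar g$, this shows that $a_\sigma$ is constant on each equivalence class of colourings of $U$.

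*Step 4: counting.* Let $\sigma$ be a colouring of a facet $F$. On $R$, the restriction map of Step 3 is the quotient map $R\to R/\mathfrak p_F$, up to renaming variables. Apply it to an equation $bg=b'$ with $b,b'\in R$ and $b\notin\mathfrak p_F$. It follows that the residue of $g$ at $\mathfrak p_F$ is $\bar g|_\sigma$.

Hence $V_e/V_{e-1}=0$ unless $x^u$ exists and $U\in\Gamma$. In that case all residues are determined linearly by $c(U)$ scalars, so $\dim V_e/V_{e-1}\le c(U)$. There are $\binom{k-1}{|U|-1}$ monomials of degree $k$ with support $U$. Summing over $e$ proves the upper bound.

If all $c(U)=1$, the outer ideals in (1) have the same Hilbert function, so all three ideals coincide.

### Part (c)

Here the faces of $\Delta$ are the cliques of its edge graph. We show that all colourings of any $U$ are equivalent.

Suppose the graph is chordal, and use induction on $r$. The cases $r=1$ and $U=\emptyset$ are trivial. The graph induced on $U$ has a vertex $v$ whose closed neighbourhood $N$ is a clique. In any colouring, the part containing $v$ lies in $N$. Move the other vertices of $N$ into this part one at a time, and make it the last part. The other parts colour $U\setminus N$ with $r-1$ colours, and induction applies.

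Suppose $r=2$ and there is no induced $4$-cycle. The graph of non-edges on $U$ is bipartite, and at most one of its components contains an edge. The colouring of that component is unique up to exchanging the parts. All other vertices can be moved freely. ∎

## 3. Proof of Theorem 2

Fix $r\ge2$. Our configuration is a union of *blocks*. For a finite set $\Omega$, each point has the form $(a,\mathbf e_b)$, where $a\in\mathbb Z^\Omega$ and $\mathbf e_b$ is a basis vector recording its block $b$.

Given weights $\omega$ on the points, a vector $v\in\mathbb R^\Omega$ *selects*, in each block, the points that maximize $\langle v,a\rangle-\omega(a,\mathbf e_b)$. The set $\sigma(v)$ of selected points is a cell of the regular subdivision induced by $\omega$, and every maximal cell arises in this way. As in the tropical method of Draisma [Dr], we describe disjoint simplices by listing such vectors.

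### 3.1. A matrix with missing entries

Take $r+2$ rows
$$\Omega=\{\alpha,\beta_1,\dots,\beta_{r-1},\gamma,\delta\}$$
and $2r+2$ columns
$$Y_1,\dots,Y_r,\quad A,\quad W_1,\dots,W_r,\quad B.$$
Write $\beta=\beta_1$, $\beta'=\beta_{r-1}$ and $\beta_0=\alpha$. Each column lacks one row: the $Y_j$ lack $\beta'$, the $W_j$ lack $\delta$, the column $A$ lacks $\alpha$, and $B$ lacks $\gamma$.

Each column $C$ is a block. It has a point $(\mathbf e_i,\mathbf e_C)$, abbreviated $(i,C)$, for each of its $r+1$ rows $i$. Let $\mathcal A_0$ be this configuration, and let $S_0=\Bbbk[x_{i,C}]$ be its polynomial ring. Start with the following weights, which depend only on the type of the column.

| row | $Y$ | $A$ | $W$ | $B$ |
|---|---|---|---|---|
| $\alpha$ | $0$ | absent | $-2$ | $-3$ |
| $\beta_k$, $k\geq1$ | $4k$ (absent if $k=r-1$) | $1-\frac{k-1}{r}$ | $0$ | $-\frac{r-1-k}{r}$ |
| $\gamma$ | $0$ | $0$ | $0$ | absent |
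| $\delta$ | $0$ | $1$ | absent | $2$ |

Each vector below has three finite coordinates, which we call its *support*. For now its other coordinates are $-\infty$. The last four columns list the selected rows, found by subtracting the weights above and taking maxima. In the last line, $1\le k\le r-2$.

| vector | support | values | $Y$ | $A$ | $W$ | $B$ |
|---|---|---|---|---|---|---|
| $p_1$ | $\alpha,\beta,\delta$ | $0,2,0$ | $\alpha\delta$ | $\beta$ | $\alpha\beta$ | $\alpha$ |
| $p_2$ | $\alpha,\beta,\delta$ | $0,0,0$ | $\alpha\delta$ | $\beta\delta$ | $\alpha$ | $\alpha$ |
| $p_3$ | $\alpha,\beta,\gamma$ | $0,2,0$ | $\alpha\gamma$ | $\beta$ | $\alpha\beta$ | $\alpha$ |
| $p_4$ | $\alpha,\beta,\gamma$ | $0,1,0$ | $\alpha\gamma$ | $\beta\gamma$ | $\alpha$ | $\alpha$ |
| $p_5$ | $\alpha,\beta,\gamma$ | $-1,1,0$ | $\gamma$ | $\beta\gamma$ | $\alpha\beta$ | $\alpha$ |
| $q_1$ | $\beta',\gamma,\delta$ | $0,0,0$ | $\gamma\delta$ | $\gamma$ | $\beta'\gamma$ | $\beta'$ |
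| $q_2$ | $\beta',\gamma,\delta$ | $-2,0,0$ | $\gamma\delta$ | $\gamma$ | $\gamma$ | $\beta'\delta$ |
| $q_3$ | $\beta',\gamma,\delta$ | $0,0,1$ | $\delta$ | $\gamma\delta$ | $\beta'\gamma$ | $\beta'$ |
| $q_4$ | $\beta',\gamma,\delta$ | $0,0,2$ | $\delta$ | $\delta$ | $\beta'\gamma$ | $\beta'\delta$ |
| $q_5$ | $\beta',\gamma,\delta$ | $-1,0,1$ | $\delta$ | $\gamma\delta$ | $\gamma$ | $\beta'\delta$ |
| $v_k$ | $\beta_{k-1},\beta_k,\beta_{k+1}$ | $-4,0,0$ | $\beta_{k-1}\beta_k$ | $\beta_{k+1}$ | $\beta_k\beta_{k+1}$ | $\beta_k$ |

Each vector has exactly two ties, and they involve two different pairs of its support.

Choose any two of the $2r+2$ columns and call them *deficient*. Call the others *complete*. To this choice we attach the $r$ vectors $p,v_1,\dots,v_{r-2},q$, where $p$ and $q$ are given in the next table. A pair of type $Y,W$ is used twice. The number of *cases* is therefore
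$$\binom{2r+2}{2}+r^2=3r^2+3r+1.$$

| deficient types | $p,q$ | isolated in $Y$ | isolated in $W$ | missed in $A$ | missed in $B$ |
|---|---|---|---|---|---|
| $A,B$ | $p_1,q_1$ | – | – | $\delta$ | $\delta$ |
| $W,B$ | $p_2,q_1$ | – | $\alpha$ | – | $\delta$ |
| $W,A$ | $p_1,q_2$ | – | $\gamma$ | $\delta$ | – |
| $W,W$ | $p_2,q_2$ | – | $\alpha,\gamma$ | – | – |
| $Y,B$ | $p_3,q_3$ | $\delta$ | – | – | $\delta$ |
| $Y,A$ | $p_3,q_4$ | $\delta$ | – | $\gamma$ | – |
| $Y,Y$ | $p_5,q_4$ | $\gamma,\delta$ | – | – | – |
| $Y,W$ | $p_3,q_5$ | $\delta$ | $\gamma$ | – | – |
| $Y,W$ | $p_4,q_4$ | $\delta$ | $\alpha$ | – | – |

To explain the last four columns, order the rows of types $Y$ and $W$ as follows:
$$Y:\ \beta_{r-2},\dots,\beta_1,\alpha,\delta,\gamma;\qquad\qquad W:\ \alpha,\beta_1,\dots,\beta_{r-1},\gamma.$$
For $r=2$ the first list is $\alpha,\delta,\gamma$. The table of selections gives two facts in every case.

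* In $A$ and in $B$, the $r$ selections are disjoint. They cover a complete column, and they miss just the indicated row of a deficient column.
* Suppose that $s$ columns of type $Y$ are deficient. Then $s$ vectors each select a single row of type $Y$; these are the *isolated* rows. If $\rho_0<\dots<\rho_{r-s}$ are the other rows, the other vectors select the pairs $\{\rho_{k-1},\rho_k\}$ for $1\le k\le r-s$. The same holds for type $W$.

### 3.2. Separating the repeated columns

For each of the types $Y$ and $W$, identify its rows with their positions $0,\dots,r$ in the order above. Add $\varepsilon ij$ to the weight of row $i$ in the $j$-th column, where $\varepsilon>0$ is small.

Fix a case and one of these two types. Let $j_1<\dots<j_{r-s}$ be its complete columns. Adjust the vector that selects $\{\rho_{k-1},\rho_k\}$ so that this tie holds exactly in column $j_k$. Keep all ties in $A$ and $B$. Each vector has two ties on different pairs, so all these requirements can be met by changes of size $O(\varepsilon)$. The strict inequalities persist.

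In column $j$, the score of $\rho_k$ minus the score of $\rho_{k-1}$ for this vector is now
$$\varepsilon(\rho_k-\rho_{k-1})(j_k-j).$$
So the vector selects $\rho_k$ if $j<j_k$, both rows if $j=j_k$, and $\rho_{k-1}$ if $j>j_k$. Consequently the selections are disjoint in every column, and they cover every complete column. Moreover:

> $(*)$ A deficient column of type $Y$ or $W$ that is preceded by exactly $l$ complete columns of its type misses precisely the row $\rho_l$.

Thus each case covers all of $\mathcal A_0$ except a *missed pair*, which has one point in each deficient column.

The two cases for $\{Y_i,W_j\}$ miss the rows in positions $j-1$ and $j$ of $W_j$, respectively. Hence all $3r^2+3r+1$ missed pairs are distinct.

### 3.3. Making the cells maximal

Choose points $\theta_i\in\mathbb Z^2$ for $i\in\Omega$, no three collinear, with
$$\theta_\alpha=(0,0),\quad\theta_\beta=(1,1),\quad\theta_\gamma=(1,0),\quad\theta_\delta=(0,1).$$
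Let $\ell_1,\dots,\ell_{r-1}\in\mathbb Z^\Omega$ be a basis of the affine relations among them. For each $m=1,\dots,r-1$, add a new block whose $\mathbb Z^\Omega$-components are
$$0,\ \ell_m,\ 2\ell_m,\ \dots,\ (2r-1)\ell_m.$$

This defines $\mathcal A$. It has $3r+1$ blocks. The differences within blocks generate the lattice of sum-zero vectors in $\mathbb Z^\Omega$, which has rank $r+1$. So the rank and size of $\mathcal A$ are
$$d=4r+2,\qquad n=2(r+1)^2+2r(r-1)=rd+2.$$

Define $L:\mathbb R^\Omega\to\mathbb R^{r-1}$ by $L(v)=(\langle v,\ell_m\rangle)_m$. Its kernel consists of the restrictions of affine functions to the points $\theta_i$. For each triple $\tau\subset\Omega$, the map $L$ is therefore an isomorphism on the vectors that vanish on $\tau$. Hence
$$K_\tau=L\big(\{v:\ v_i=0\text{ for }i\in \tau,\ \ v_i<0\text{ for }i\notin \tau\}\big)$$
is a nonempty open cone.

The cones $K_{\alpha\beta\gamma}$ and $K_{\alpha\beta\delta}$ meet. To see this, take $v$ with values $0,0,0,-1$ at $\alpha,\beta,\gamma,\delta$ and very negative values elsewhere. Adding the affine function $(x,y)\mapsto y-x$ changes these four values to $0,0,-1,0$, keeps the others negative, and does not change $L(v)$.

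Choose $r$ targets
$$\zeta_p\in K_{\alpha\beta\gamma}\cap K_{\alpha\beta\delta},\qquad \zeta_{v_k}\in K_{\beta_{k-1}\beta_k\beta_{k+1}},\qquad\zeta_q\in K_{\beta'\gamma\delta},$$
so that for each $m$ their $m$-th coordinates are distinct. In every case, replace the coordinates $-\infty$ of each vector by the unique real numbers for which its image under $L$ is $N$ times its target. These coordinates tend to $-\infty$ as $N\to\infty$. For large $N$, the selections in $\mathcal A_0$ are therefore unchanged.

Give the $m$-th new block weights whose successive differences are $s_1<s_2<\dots<s_{2r-1}$, where $s_1,s_3,\dots,s_{2r-1}$ are the $m$-th coordinates of the $r$ points $N\zeta$. A vector $v$ with $\langle v,\ell_m\rangle=s_k$ selects exactly $(k-1)\ell_m$ and $k\ell_m$. So in every case, the $r$ vectors partition each new block into pairs.

Each of our cells $\sigma(v)$ has $(3r+1)+2+(r-1)=d$ points. Its differences within blocks are $\ell_1,\dots,\ell_{r-1}$ and two independent vectors supported on a triple. These are linearly independent, because no nonzero affine relation is supported on a triple. Thus $\sigma(v)$ is a full-dimensional simplex.

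Let $\Delta$ be a regular triangulation that refines the subdivision given by our weights. It contains all these simplices. It is full, because each block is a face of $\mathcal A$ and is either a simplex or a segment with strictly convex weights. We have shown that **the complement in $\mathcal A$ of each missed pair is $r$-partitionable**.

### 3.4. The degree

By [SS, Theorem 5.4], the variety $Z=X_{\mathcal A}^{\{r\}}\subset\mathbb P^{n-1}$ has dimension $n-3$ and degree at least $3r^2+3r+1$. We prove the reverse inequality.

Let $\xi,\eta\in\Bbbk^\Omega$ be nonzero vectors with $\xi_{\beta'}=0$ and $\eta_\delta=0$, each regarded as a point of $\mathbb P^r$. In $\mathbb P^r\times\mathbb P^r\times\mathbb P^{n-1}$ consider the $2r+2$ equations
$$\sum_i\xi_ix_{i,Y_j}=0,\qquad\sum_i\eta_ix_{i,W_j}=0\qquad(1\le j\le r),$$
$$\sum_i(\xi_\alpha\eta_i-\eta_\alpha\xi_i)x_{i,A}=0,\qquad\sum_i(\xi_\gamma\eta_i-\eta_\gamma\xi_i)x_{i,B}=0.$$
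The absent entries have coefficient zero, so these equations make sense. Over the open set of $(\xi,\eta)$ where all the linear forms are nonzero, they define a projective bundle. Its closure $E$ is an irreducible component of the zero set and has dimension $n-3$.

The $\mathcal A_0$-coordinates of a general point of $Z$ are entries of a general $(r+2)\times(2r+2)$ matrix of rank $r$. Choosing $\xi$ and $\eta$ in its two-dimensional left kernel gives a point of this bundle. So the projection of $E$ contains $Z$, and it equals $Z$ by dimension.

Let $h_1,h_2,h$ be the three hyperplane classes. Then
$$\deg Z\ \le\ h^{n-3}\cdot[E]\ \le\ h^{n-3}(h_1+h)^r(h_2+h)^r(h_1+h_2+h)^2.$$
For the second inequality, intersect with the divisors one at a time, retaining at each step a component that contains $E$. Each step lowers the dimension, since $E$ is a component of the expected codimension. The discarded cycles contribute nonnegatively, since all the classes involved are nef.

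The right side is the coefficient of $h_1^rh_2^rh^2$ in the product of the $2r+2$ linear factors. Choose the two factors that supply $h$. A pair of type $Y,W$ contributes $2$, and every other pair contributes $1$. The total is $3r^2+3r+1$.

So equality holds in (2). By Theorem 1(a) and its proof, $\Delta^{\{r\}}$ is pure. Therefore **its facets are exactly the complements of the missed pairs**.

### 3.5. No term order is $r$-delightful

Let $\prec$ induce $\Delta$, and put $P=I_{\mathcal A}^{\{r\}}$. Write $(\rho_0,\dots,\rho_{r-1})=(\beta_{r-2},\dots,\beta_1,\alpha,\gamma)$, and consider the monomial
$$M=x_{\delta,A}\,x_{\delta,B}\prod_{j=1}^rx_{\rho_{j-1},Y_j}\prod_{j=1}^{r-1}x_{\beta_j,W_j}.$$

**Claim 1: $M\in(\operatorname{in}I_{\mathcal A})^{\{r\}}$.**

The support of $M$ meets every missed pair:

* If some column of type $Y$ is deficient, let $Y_j$ be the first one. By $(*)$ it misses $\rho_{j-1}$.
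* If $W_j$ and $W_{j'}$ are deficient, with $j<j'$, then $W_j$ misses $\beta_j$ by $(*)$.
* In the remaining cases, $(\delta,A)$ or $(\delta,B)$ is missed.

Hence the support of $M$ is not a union of $r$ faces of $\Delta$.

The ideal $I_{\mathcal A}$ is homogeneous in each block, so $\operatorname{in}I_{\mathcal A}\cap S_0=\operatorname{in}I_{\mathcal A_0}$. This ideal is squarefree by [St, Corollary 8.9], because $\mathcal A_0$ is given by the incidence matrix of a bipartite graph, which is totally unimodular. So every monomial of $S_0$ outside $\operatorname{in}I_{\mathcal A}$ is supported on a face of $\Delta$.

Thus $M$ is not a product of $r$ standard monomials of $\operatorname{in}I_{\mathcal A}$. Every standard monomial of $(\operatorname{in}I_{\mathcal A})^{\{r\}}$ is such a product [SS, Corollary 2.5]. This proves Claim 1.

**Claim 2: $M\notin\operatorname{in}P$.**

Let $f\in P\cap S_0=I_{\mathcal A_0}^{\{r\}}$ be nonzero, and suppose that $f$ does not involve the column $Y_r$. By (1), the support of its leading monomial meets every missed pair. The two missed pairs for $\{Y_r,W_1\}$ contain $(\alpha,W_1)$ and $(\beta_1,W_1)$, respectively. So $f$ has degree at least two in the variables of $W_1$.

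Exchanging the rows $\beta'$ and $\delta$, and exchanging $Y_j$ with $W_j$ for all $j$, is a symmetry of $\mathcal A_0$. It therefore preserves $I_{\mathcal A_0}^{\{r\}}$. Consequently every nonzero element of $P\cap S_0$ that does not involve $W_r$ has degree at least two in the variables of $Y_1$.

If $M=\operatorname{in}f$ with $f\in P$, we may take $f$ homogeneous in every block. Then $f$ lies in $S_0$, does not involve $W_r$, and is linear in $Y_1$. This contradiction proves Claim 2.

The two claims show that $\prec$ is not $r$-delightful.

### 3.6. Unimodularity for $r=2$

Here we may take $\ell=\ell_1=\mathbf e_\alpha+\mathbf e_\beta-\mathbf e_\gamma-\mathbf e_\delta$, $\zeta_p=2$, $\zeta_q=-1$ and $(s_1,s_2,s_3)=(-N,N,2N)$.

A maximal simplex of $\Delta$ lies in some cell $\sigma(v)$. It has ten points and meets all seven blocks. Subtracting a base point in each block gives three independent differences, and we must show that they generate the sum-zero lattice in $\mathbb Z^4$. At most one of them is $\pm\ell$, and the others have the form $\mathbf e_i-\mathbf e_j$.

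Three independent vectors $\mathbf e_i-\mathbf e_j$ always form a lattice basis. So suppose that $\pm\ell$ occurs. Then $|\langle v,\ell\rangle|\ge N$.

If the other two differences share an index, they generate the sum-zero vectors that vanish at the fourth index. Since $\ell$ has entry $\pm1$ there, we again have a basis.

Otherwise independence forces the two pairs to be $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$. The column in which $\alpha,\beta$ are selected also contains $\gamma$ or $\delta$. Likewise, the column in which $\gamma,\delta$ are selected contains $\alpha$ or $\beta$. So all differences $v_i-v_j$ are bounded independently of $N$. For large $N$ this contradicts $|\langle v,\ell\rangle|\ge N$. ∎

For $r=2$ the example is a toric $9$-fold in $\mathbb P^{21}$ whose secant variety has degree $19$.

## 4. Proof of Theorem 3

The scroll has configuration $\{j\mathbf e_0+\mathbf e_i:\ 1\le i\le m,\ 0\le j\le\lambda_i\}$, of rank $m+1$. Put $D=\sum_i\lambda_i$. A delightful order induces a full triangulation [SS, Proposition 5.1], so we consider only full triangulations.

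### Triangulations as words

A generic weight $w$ induces a full triangulation exactly when, for each $i$, the slopes $s_{ij}=w_{ij}-w_{i,j-1}$ increase with $j$. List all $D$ slopes in increasing order and record their first indices. This gives a word in which the letter $i$ occurs $\lambda_i$ times, and every such word arises. We identify the slopes with their positions $1,\dots,D$.

Attach to the vertex $(i,j)$ the closed interval $[s_{ij},s_{i,j+1}]$, where $s_{i0}=-\infty$ and $s_{i,\lambda_i+1}=\infty$. A set of vertices is a face exactly when its intervals have a common point. So $\Delta$ is the clique complex of an interval graph, and interval graphs are chordal.

The maximal simplices are $\sigma_1,\dots,\sigma_D$, where $\sigma_p$ consists of the intervals containing $p$. They are unimodular, so the initial ideal is $I_\Delta$ and Theorem 1(c) applies. For $p<q$,
$$\sigma_p\cap\sigma_q=\emptyset\iff\text{every letter occurs strictly between positions }p\text{ and }q.\tag{4}$$

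A disjoint union $\sigma_{p_1}\cup\dots\cup\sigma_{p_r}$ with $p_1<\dots<p_r$ determines the $p_k$. Indeed, $p_1$ is the smallest right endpoint of its intervals, and one can remove $\sigma_{p_1}$ and repeat.

### The secant degree

The $r$-th secant ideal is generated by the $(r+1)$-minors of a matrix of linear forms with $r+1$ rows and $\sum_i\max(\lambda_i-r+1,0)$ columns ([CJ]; see [SS, Theorem 5.7]).

Suppose that some word has an $r$-partitionable set. By (4), every $\lambda_i$ is at least $r-1$, so the matrix has $b=D-m(r-1)$ columns. By [SS, Theorem 5.4], the secant variety has codimension $D+m-r(m+1)=b-r$. This is the generic codimension for these minors. The Eagon–Northcott resolution [Ei, §A2.6] then gives
$$\deg X^{\{r\}}=\binom{D-m(r-1)}{r}.\tag{5}$$
For $b=r$ the ideal is zero, and the formula still holds.

### The case $D\le m+1$

Up to order, $\lambda$ is $(1,\dots,1)$ or $(2,1,\dots,1)$, and (3) holds. Use the word $1,2,\dots,m$ or $1,2,\dots,m,1$, respectively. Every interval contains position $1$ or position $D$. So $I_{\Delta^{\{r\}}}=0$ for all $r\ge2$, and the order is delightful by (1).

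### The case $D\ge m+2$

Call a word *good* if any $m$ consecutive letters in positions $2,\dots,D-1$ are distinct. We claim that the order is delightful if and only if its word is good.

Suppose that the order is delightful. Since $D\ge m+2$, some word has every letter strictly between positions $1$ and $D$. So $X^{\{2\}}$ has the expected dimension, and its degree is $\binom{D-m}{2}$ by (5). Our delightful triangulation must therefore have $\binom{D-m}{2}$ pairs of disjoint maximal simplices.

By (4), a disjoint pair $\sigma_p,\sigma_q$ has $q-p\ge m+1$. There are exactly $\binom{D-m}{2}$ pairs satisfying this inequality, so all of them are disjoint. Taking $q-p=m+1$ shows that the word is good.

Conversely, suppose that the word is good. Then $\sigma_p$ and $\sigma_q$ are disjoint exactly when $|q-p|\ge m+1$. Fix $r\ge2$.

* If $D\ge(m+1)(r-1)+1$, there are $\binom{D-m(r-1)}{r}>0$ sets that are $r$-partitionable. By (5) the order is $r$-sharp, and by Theorem 1(c) it is $r$-delightful.
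* Otherwise, consider the positions $\min(1+k(m+1),D)$ for $0\le k\le r-1$. They include $1$ and $D$. Every interval contains $1$, or $D$, or $m+1$ consecutive positions, so it contains one of the chosen positions. Thus $I_{\Delta^{\{r\}}}=0$, and the order is $r$-delightful.

This proves the claim. It remains to decide when a good word exists.

A word is good exactly when deleting its first and last letters leaves a segment of a periodically repeated permutation of the $m$ letters. So a good word exists exactly when
$$\lambda=\kappa+\mathbf e_a+\mathbf e_{a'}$$
for some indices $a,a'$, possibly equal, and some integer vector $\kappa$ whose entries differ by at most one. The entries of $\kappa$ are then positive, since their sum is $D-2\ge m$.

Such a decomposition implies (3), because $\kappa_i\le\min_j\kappa_j+1\le\mu+1$ for all $i$. Conversely, assume (3), and twice subtract $1$ from a currently largest entry of $\lambda$. While the left side of (3) is positive, this operation lowers it by one. Once it is zero, the entries differ by at most one, and the operation preserves this property. The result is the required $\kappa$. ∎

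## References

[CJ] M. Catalano-Johnson, *The possible dimensions of the higher secant varieties*, Amer. J. Math. 118 (1996).

[CDS] A. Conca, E. De Negri, Ž. Stojanac, *A characteristic free approach to secant varieties of triple Segre products*, arXiv:1910.08733.

[Dr] J. Draisma, *A tropical approach to secant dimensions*, J. Pure Appl. Algebra 212 (2008).

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[KS] M. Kalkbrener, B. Sturmfels, *Initial complexes of prime ideals*, Adv. Math. 116 (1995).

[Kn] A. Knutson, *Automatically reduced degenerations of automatically normal varieties*, arXiv:0709.3999.

[Na] L. D. Nam, *The determinantal ideals of extended Hankel matrices*, arXiv:1008.3843.

[Po] E. Postinghel, *Secant degree of toric surfaces and delightful planar toric degenerations*, Adv. Geom. 13 (2013); arXiv:1012.2454.

[SU] A. Simis, B. Ulrich, *On the ideal of an embedded join*, J. Algebra 226 (2000).

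[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[SS] B. Sturmfels, S. Sullivant, *Combinatorial secant varieties*, Pure Appl. Math. Q. 2 (2006); arXiv:math/0506223.

[Su] S. Sullivant, *Combinatorial symbolic powers*, arXiv:math/0608542.
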